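\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\st}{\mathrm{st}}
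\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[The ring of unitary modular forms modulo $p$]{The ring of modular forms modulo $p$ on unitary Shimura varieties of signature $(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura variety, modular form, finite generation, Hasse invariant}
\subjclass[2020]{11G18, 14G35, 11F33}

\begin{abstract}
We prove that the vector-valued modular forms of all weights on a unitary Shimura variety of signature $(n,1)$, modulo an odd prime of good reduction, form a finitely generated ring, although they do not in characteristic zero. We determine their asymptotic dimension along every ray of weights, and with it the number of forms that fail to lift.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be the special fiber, at an odd prime $p$ of good reduction, of a unitary Shimura variety of signature $(n,1)$, $n\ge2$. The vector-valued modular forms on $S$, of all weights together, form a ring $M$. In this article we show that $M$ is finitely generated (Theorem \ref{thm:fg}), and we compute the leading term of its Hilbert function along every ray of weights (Theorem \ref{thm:dim}). The prime may be inert or split, and need not be large compared to $n$. Both results belong to characteristic $p$: over $\mathbb{C}$ the ring is never finitely generated (Proposition \ref{prop:char0}), and its Hilbert function is different.

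If only the scalar part of the weight is allowed to grow, finite generation comes from the ampleness of the Hodge line bundle. See \cite{Yam}, and \cite{C-vdG} for explicit generators on a Picard modular surface. When all the weights are taken together, ampleness no longer suffices. Grundh observed that the ring of complex vector-valued Siegel modular forms of genus two is \emph{not} finitely generated (\cite{vdG}, \S25). In characteristic $p$, Koskivirta singled out the subring of forms coming from the stack of $G$-zips, and asked whether the full ring is finitely generated over it (\cite{Kos1}, Introduction). He proved that the subring itself is finitely generated for $Sp_4$ and for forms of $GL_3$ \cite{Kos1,Kos2}. We answer his question for the varieties considered here (Corollary \ref{cor:full}).

Two coarser aspects of $M$ have been studied before. Goldring and Koskivirta determined the cone spanned by the weights of non-zero forms when $n\le3$ \cite{G-K1,G-K3}. Yang \cite{Ya} determined which automorphic line bundles on the flag space of a unitary Shimura variety are ample, and for these the asymptotic dimension is given by Riemann--Roch. Our dimension formula covers also the weights between the two cones, where Riemann--Roch does not apply. The positivity statement of \S\ref{sub:pos} is of the kind treated in \cite{Ya}, and we do not regard it as new.

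\medskip

The motivation comes from the theory of Serre and Swinnerton-Dyer \cite{Se,Sw-D}. On a modular curve, for $p\ge5$, the reductions $A$ and $B$ of the Eisenstein series $E_{p-1}$ and $E_{p+1}$ have no common zero, so the ring of mod $p$ forms is finite over $\mathbb{F}_p[A,B]$. The same fact governs the theta operator and the weight filtration \cite{Ka}. De Shalit and Goren \cite{dS-G} constructed a theta operator on unitary Shimura varieties at an inert prime, and asked for a mod $p$ theory of vector-valued forms to go with it. The analogue of $A$ is at hand, in the Verschiebung homomorphism. Our main step is to construct an analogue of $B$, and to show that the two together again control the whole ring.

\bigskip

We now describe the sections in order. In \S\ref{sec:back} we recall the basic vector bundles $\cP$ and $\cQ\simeq\det\cP$, of ranks $n$ and $1$, on a toroidal compactification $\Sb$ of a connected component of the special fiber. A dominant weight $\lambda$ of $GL_n$ gives a vector bundle $\cE_\lambda$ built from $\cP$, and we put $M_\lambda=H^0(\Sb,\cE_\lambda)$.

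In \S\ref{sec:B} we write the conjugate filtration in terms of a local splitting of the Hodge filtration. This gives an $n\times(n+1)$ matrix of rank $n$, made of two blocks. The first block $A$ is canonical. The second depends on the splitting, but a $p$-power of it can be corrected to a global modular form $B$.

In \S\ref{sec:fg} we degenerate the frame bundle of $\cP$, along the ideal generated by $A$, to a finite cover of the space of all $n\times(n+1)$ matrices. The matrices of rank less than $n$ have codimension two. As in Grosshans' work on Hilbert's fourteenth problem \cite{Gr1}, this is what yields finite generation.

\begin{thm*}[Theorem \ref{thm:fg}]
The $\overline{\mathbb{F}}_p$-algebra $M=\bigoplus_\lambda M_\lambda$ is finitely generated.
\end{thm*}

In \S\ref{sec:dim} the same degeneration is used to count forms. Let $q$ be the norm of the relevant prime of the totally real field, so that $q=p$ in the quadratic imaginary case. Let $\epsilon=-1$ if this prime is inert, and $\epsilon=1$ if it is split. Embed $GL_n$ in $SL_{n+1}$ by $g\mapsto\mathrm{diag}(g,\det g^{-1})$, so that both groups have weight lattice $\mathbb{Z}^n$. Let $V_\mu$ and $W_\mu$ be the irreducible \emph{complex} representations of $GL_n$ and $SL_{n+1}$ of highest weight $\mu$. Let $W'_\mu$ be $W_\mu$ if $\epsilon=-1$, and its dual if $\epsilon=1$. With $\delta=(n,\dots,2,1)$, define
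\[
m(\lambda)=\sum_{\mu_1\ge\dots\ge\mu_n\ge0}\dim\mathrm{Hom}_{GL_n}\bigl(V_\lambda,\;V_{q(\mu+\delta)-\delta}\otimes W'_\mu\bigr).
\]

\begin{thm*}[Theorem \ref{thm:dim}]
For every dominant weight $\lambda$, as $N\to\infty$ through sufficiently divisible integers,
\[
\dim M_{N\lambda}=c_1(\cQ)^n\,\frac{\prod_{i=2}^{n+1}(q^i-\epsilon^i)}{\gcd(n+1,q-\epsilon)}\;m(N\lambda)+o(N^{n(n+1)/2}).
\]
\end{thm*}

The fraction is the prime-to-$p$ part of the order of $PSU_{n+1}(\mathbb{F}_q)$ or $PSL_{n+1}(\mathbb{F}_q)$. In \S\ref{sec:zero} we compare with characteristic zero, and obtain the asymptotic size of the $p$-torsion in the first coherent cohomology group.

\medskip

Several problems remain. (i) Decide finite generation in signature $(n,m)$ with $n\ge m\ge2$. Our proof does not extend, because $\cP\otimes\cQ$ need no longer be nef. (ii) Bound the weights of the generators. (iii) Find the asymptotic dimensions of the higher cohomology groups. (iv) Describe the effect of the theta operator on the degeneration of \S\ref{sec:fg}.

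\section{Background}\label{sec:back}

\subsection{The Shimura variety}

\subsubsection{The basic vector bundles}
Let $E$ be a CM field, $E^+$ its maximal totally real subfield, and $n\ge2$. Let $p$ be an odd prime unramified in $E$, let $k=\overline{\mathbb{F}}_p$, and fix an embedding $W(k)\subset\mathbb{C}$. Choose a hermitian space of dimension $n+1$ over $E$, of signature $(n,1)$ at one archimedean place and definite at the others. Choose also a lattice which is self-dual at $p$, and a neat level prime to $p$.

Let $\mathcal{S}$ be a connected component of the associated moduli scheme over $W(k)$ \cite{Ko}, and $\overline{\mathcal{S}}$ its smooth projective toroidal compactification \cite{Lan1}. The special fibers $S\subset\Sb$ are irreducible of dimension $n$. The reduced boundary $\partial=\Sb\smallsetminus S$ is empty unless $E^+=\mathbb{Q}$.

Let $H$ be the canonical extension of the first de Rham cohomology of the universal abelian scheme, and $\omega\subset H$ the Hodge bundle. They decompose according to the homomorphisms $\tau:\cO_E\to k$, and the polarization gives exact sequences
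\[
0\to\omega_\tau\to H_\tau\to\omega_{\overline\tau}^\vee\to0 .
\]
There is one homomorphism $\Sigma$ such that $\cP=\omega_\Sigma$ has rank $n$ and $\cQ=\omega_{\overline\Sigma}$ has rank $1$. For $\tau\ne\Sigma,\overline\Sigma$, the bundle $\omega_\tau$ is $0$ or $H_\tau$.

Each $\det H_\tau$ is trivial; compare the lemma on $\det\cP$ in \cite{dS-G}, \S1.1. Indeed, its complex monodromy consists of algebraic integers all of whose conjugates have absolute value $1$. These are roots of unity, hence equal to $1$ by neatness. Triviality passes from the generic fiber to $\overline{\mathcal{S}}$, since $\Sb$ is an irreducible principal divisor. We may therefore identify
\[
\det\cP=\cQ,\qquad\det\omega=\cQ^2 .
\]

\subsubsection{The boundary}\label{sub:boundary}
We use two facts from \cite{Lan1}, Theorems 6.4.1.1, 7.2.4.1 and 7.3.3.4; see also \cite{dS-G}, \S3.1.
\begin{itemize}
\item[(a)] The line bundle $\cQ$ is semi-ample. A suitable power of it defines the map to the minimal compactification, which is an isomorphism over $S$. There is an effective divisor $D$ supported on $\partial$ such that $\cQ^l(-D)$ is ample for all large $l$.
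\item[(b)] The boundary is a disjoint union of abelian varieties. Over each of them, the universal semi-abelian scheme is an extension of a constant abelian variety of signature $(n-1,0)$ by a constant torus. Thus $\cQ|_\partial$ is a summand of the cotangent space of the torus, and $\cP|_\partial$ is an extension of trivial bundles.
\end{itemize}

\subsubsection{The conjugate filtration}
Frobenius $F:H^{(p)}\to H$ and Verschiebung $V:H\to H^{(p)}$ extend to $\Sb$, and satisfy there $\ker F=\mathrm{im}\,V=\omega^{(p)}$ and $\ker V=\mathrm{im}\,F$ (\cite{G-K2}, \S6, and \cite{An}). Writing $\sigma$ for the Frobenius of $k$, we get exact sequences
\begin{equation}\label{eq:conj}
0\to(\omega_{\overline\tau}^\vee)^{(p)}\to H_{\sigma\tau}\to\omega_\tau^{(p)}\to0 .
\end{equation}
Let $q=p^f$ be the norm of the prime of $E^+$ determined by $\Sigma$. We speak of the \emph{inert case} ($\epsilon=-1$) or the \emph{split case} ($\epsilon=1$) according to the behavior of this prime in $E$. Put
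\[
(\cH,\cH_1,\cH_0)=\begin{cases}(H_\Sigma,\ \cP,\ \cQ^{-1})&\text{in the inert case,}\\ (H_{\overline\Sigma},\ \cQ,\ \cP^\vee)&\text{in the split case.}\end{cases}
\]
In both cases the Hodge filtration reads
\begin{equation}\label{eq:hodge}
0\to\cH_1\to\cH\to\cH_0\to0,
\end{equation}
and $\mathcal{H}om(\cH_0,\cH_1)$ is the vector bundle $\Omega:=\cP\otimes\cQ$.

\begin{lem}\label{lem:zip}
(i) There is an embedding $j:(\cP^\vee)^{(q)}\to\cH$ as a sub-bundle.

(ii) Modulo torsion, $c_i(\cP)=c_1(\cQ)^i$ for all $i$.

(iii) The sequence \eqref{eq:hodge} splits over $\partial$.
\end{lem}

\begin{proof}
(i) By \eqref{eq:conj}, $(\cP^\vee)^{(p)}$ is a sub-bundle of $H_{\sigma\overline\Sigma}$. For $\tau=\sigma^i\overline\Sigma$ with $0<i<f$, the same sequence gives $H_{\sigma\tau}\simeq H_\tau^{(p)}$. Finally, $H_{\sigma^f\overline\Sigma}=\cH$.

(ii) Taking determinants shows that the cokernel of $j$ is $\cQ^q$. In the Grothendieck group, $\cH$ is therefore equal to $(\cH^\vee)^{(q)}$ in the inert case, and to $\cH^{(q)}$ in the split case. Hence $c_i(\cH)=(\epsilon q)^ic_i(\cH)$, and $c_i(\cH)$ is torsion for $i>0$. Thus $c(\cP)(1-c_1(\cQ))=1$ modulo torsion. This argument is well known; see \cite{W-Z} for a general version.

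(iii) The two cases are dual to each other, so it is enough to treat $H_\Sigma$. The map $F\circ F^{(p)}$ kills $\cP^{(p^2)}$, and induces $\cQ^{-p^2}\to H_\Sigma$. Its composition with $H_\Sigma\to\cQ^{-1}$ is the transpose of $V^{(p)}\circ V:\cQ\to\cQ^{p^2}$. By \S\ref{sub:boundary}(b) this is an isomorphism along $\partial$, because Verschiebung is an isomorphism on a torus.
\end{proof}

\subsection{Modular forms and invariant theory}

\subsubsection{The frame bundle}
Let $G=GL_n$ over $k$, with standard representation $\st$. Let $\cT\to\Sb$ be the bundle of frames of $\cP$, and $\cE_\rho$ the vector bundle attached to a representation $\rho$, so that $\cE_\st=\cP$. We let $G$ act on $\cT$ on the left. A section of $\cE_\rho$ is then a morphism $\phi:\cT\to\rho$ with $\phi(gx)=\rho(g)\phi(x)$. Its \emph{coefficients} are its compositions with linear forms on $\rho$. They lie in
\[
R=H^0(\cT,\cO),
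\]
which is a domain with $R^G=k$. A function $\phi$ on a $G$-scheme is a \emph{semi-invariant of weight} $l$ if $\phi(gx)=\det(g)^l\phi(x)$. On $\cT$ these are the sections of $\cQ^l$.

For $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, let $\rho_\lambda$ be the Borel--Weil module of highest weight $\lambda$, and $\cE_\lambda=\cE_{\rho_\lambda}$. The products $\rho_\lambda\otimes\rho_\mu\to\rho_{\lambda+\mu}$ are surjective, and make $\bigoplus\rho_\lambda$ a finitely generated domain (\cite{Ja}, II.14.20). For a rational $G$-module $X$ put
\[
X^\natural=\bigoplus_\lambda X^\natural_\lambda,\qquad X^\natural_\lambda=(X\otimes\rho_\lambda)^G .
\]

\begin{defn}
The \emph{ring of modular forms} is $M=R^\natural=\bigoplus_\lambda H^0(\Sb,\cE_\lambda)$.
\end{defn}

By Koecher's principle \cite{Lan2}, one may replace $\Sb$ by $S$ in this definition.

\subsubsection{Three facts from invariant theory}
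Let $R_1$ be a finitely generated $k$-algebra on which a reductive group $G$ acts rationally. The first two facts are due to Nagata and Haboush (\cite{M-F-K}, Appendix to Chapter 1). The third is \cite{Kem}, Theorem 1.4.
\begin{itemize}
\item[(G1)] The algebra $R_1^G$ is finitely generated. The invariants of a finite $R_1$-module with a compatible $G$-action form a finite $R_1^G$-module.
\item[(G2)] If $R_1\to R_2$ is an equivariant surjection, every element of $R_2^G$ has a $p^e$-th power, for some $e$, which lifts to $R_1^G$. In particular, disjoint closed $G$-stable subsets of $\Spec R_1$ are separated by an invariant.
\item[(G3)] If the closure of the orbit of a $k$-point $x$ of $\Spec R_1$ meets a closed $G$-stable subset, there is a cocharacter $\gamma$ such that $\lim_{z\to0}\gamma(z)x$ exists and lies in that subset.
\end{itemize}
Tensoring with $\bigoplus\rho_\lambda$ shows that (G1) and (G2) hold for $\natural$ in place of invariants. In particular, (G2) holds for semi-invariants.

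\section{The forms $A$ and $B$}\label{sec:B}

\subsection{Positivity of $\cP\otimes\cQ$}\label{sub:pos}

\begin{lem}\label{lem:slope}
Let $C\to\Sb$ be a morphism from a smooth projective curve. Every quotient bundle of $\cP_C$ has slope at least $-\deg\cQ_C/(q-1)$.
\end{lem}

\begin{proof}
We drop the index $C$, and note that $\deg\cQ\ge0$. After composing with a power of Frobenius, we may assume that the Harder--Narasimhan factors of $\cP$ are strongly semistable (\cite{La}, Theorem 2.7). The slopes of $\cP^{(q)}$ are then $q$ times those of $\cP$. Let $s$ be the smallest slope of $\cP$. We may assume $s<0$. The dual of $j$ is a surjection $\cH^\vee\to\cP^{(q)}$.

In the split case $\cH^\vee$ is an extension of $\cQ^{-1}$ by $\cP$. Hence $qs\ge\min(s,-\deg\cQ)$, which forces $qs\ge-\deg\cQ$.

In the inert case, let $\cP_+\subset\cP$ be the part of non-negative slopes, and $\cP_-=\cP/\cP_+$. The surjection $\cH^\vee\to\cP_-^{(q)}$ kills the sub-bundle $\cQ$, so it factors through $\cP^\vee$. Thus $(\cP_-^\vee)^{(q)}$ is a sub-bundle of $\cP$. Its slopes are positive, so it lies in $\cP_+$. Every quotient of $\cP_+$ has non-negative degree, so $\deg\cP_+\ge-q\deg\cP_-$. Therefore
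\[
\deg\cQ=\deg\cP\ge-(q-1)\deg\cP_-\ge-(q-1)s.\qedhere
\]
\end{proof}

Let $\mathbb{P}=\mathrm{Proj}\,\Sym\Omega$, and let $\cN$ be its tautological line bundle. For $l\ge0$ we have $H^i(\mathbb{P},\cN^l)=H^i(\Sb,\Sym^l\Omega)$. Pull-backs to $\mathbb{P}$ are left out of the notation.

\begin{prop}\label{prop:semiample}
The line bundle $\cN^l(-D)$ is ample for all large $l$, and $\cN$ is semi-ample.
\end{prop}

\begin{proof}
In additive notation, $l\cN-D=l(\cN-\frac12\cQ)+(\frac l2\cQ-D)$. The first summand is relatively ample, and it is nef by Lemma \ref{lem:slope}, since $q\ge3$. For large $l$ the second is the pull-back of an ample class. The sum is therefore ample.

Keel's theorem (\cite{Ke}, Theorem 0.2) says that a nef line bundle on a projective scheme in characteristic $p$ is semi-ample if it is so on the closure of the union of the subvarieties on which it is not big. The bundle $\cN$ is nef, and by the first assertion these subvarieties lie in $\mathbb{P}|_\partial$. Multiplication by $p$ on an abelian variety kills $H^1(\cO)$, so by \S\ref{sub:boundary}(b) the bundle $\Omega$ becomes trivial on a finite cover of $\partial$. There $\cN$ is globally generated. Taking norms, we see that it is semi-ample on $\mathbb{P}|_\partial$.
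\end{proof}

\subsection{Construction of $B$}

\subsubsection{The class of the Hodge filtration}
Cover $\Sb$ by affine open sets $S_\alpha$, and choose on each a retraction $s_\alpha:\cH\to\cH_1$. The differences $s_\beta-s_\alpha$ factor through $\cH_0$, and define a cocycle $\xi_{\alpha\beta}$ with values in $\Omega$. If $r$ is a power of $p$, the map $\xi\mapsto\xi^r$ from $\Omega$ to $\Sym^r\Omega$ is additive.

\begin{prop}\label{prop:kill}
There are a power $r$ of $p$ and sections $y_\alpha\in H^0(S_\alpha,\Sym^r\Omega)$ such that $\xi_{\alpha\beta}^r=y_\alpha-y_\beta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zip}(iii), the class of the cocycle in $H^1(\mathbb{P},\cN)$ comes from $H^1(\mathbb{P},\cN(-\partial))$. Let $r_0$ be a power of $p$ so large that $D\le r_0\partial$ and $\cN^{r_0}(-D)$ is ample. For $r=r_0r_1$, the $r$-th power map $\cN(-\partial)\to\cN^r$ factors through $(\cN^{r_0}(-D))^{r_1}$. This sheaf has no $H^1$ when $r_1$ is a large power of $p$.
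\end{proof}

\subsubsection{The two blocks}
Define representations of $G$ by
\[
(\mathfrak{A},\mathfrak{B})=\begin{cases}(\st^{(q)}\otimes\det^{-1},\ \st^{(q)}\otimes\st)&\text{in the inert case,}\\ (\st^{(q)}\otimes\st^\vee,\ \st^{(q)}\otimes\det)&\text{in the split case.}\end{cases}
\]
Thus $\cE_{\mathfrak{A}}=\cP^{(q)}\otimes\cH_0$ and $\cE_{\mathfrak{B}}=\cP^{(q)}\otimes\cH_1$. We regard
\[
\MM=\mathfrak{A}\oplus\mathfrak{B}=\st^{(q)}\otimes U
\]
as a space of $n\times(n+1)$ matrices. Here $U$ is $\st\oplus\det^{-1}$ in the inert case, and its dual in the split case.

Let $A\in H^0(\Sb,\cE_{\mathfrak{A}})$ be the composition of $j$ with $\cH\to\cH_0$. In the setting of \cite{dS-G} it is the map $V_\cQ:\cQ\to\cP^{(p)}$. Let $B_\alpha=s_\alpha\circ j\in H^0(S_\alpha,\cE_{\mathfrak{B}})$. Since $j$ is a sub-bundle, \emph{the matrix $(A,B_\alpha)$ has rank $n$ at every point of $S_\alpha$.}

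Composition with $A$ is a linear map $\Omega\to\cE_{\mathfrak{B}}$. We denote it, and its symmetric powers, by $A^*$. We have $B_\beta=B_\alpha+A^*\xi_{\alpha\beta}$, and therefore $B_\beta^r=B_\alpha^r+A^*(y_\alpha-y_\beta)$. This justifies the following definition.

\begin{defn}
The modular form $B\in H^0(\Sb,\Sym^r\cE_{\mathfrak{B}})$ is given on $S_\alpha$ by
\begin{equation}\label{eq:B}
B=B_\alpha^r+A^*y_\alpha .
\end{equation}
\end{defn}

We write $\mathfrak{B}^{(r)}\subset\Sym^r\mathfrak{B}$ for the sub-representation consisting of $r$-th powers, and put $\MM'=\mathfrak{A}\oplus\mathfrak{B}^{(r)}$. The map $\MM\to\MM'$, $(a,b)\mapsto(a,b^r)$, is finite, bijective and equivariant. We use it to speak of the rank of a point of $\MM'$.

\section{Finite generation}\label{sec:fg}

\subsection{An estimate for matrices of rank $n$}

Let $\fo$ be a valuation ring containing $k$, of any rank, with fraction field $K$. Call $g\in G(K)$ \emph{bounded over} $\fo$ if $\det g$ and the entries of $\det(g)g$ lie in $\fo$. These are the actions of $g$ on the representations that define $\cQ$ and $\Omega$.

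\begin{lem}\label{lem:key}
Let $w\in\MM(\fo)$ have rank $n$ modulo the maximal ideal, and let $g\in G(K)$. If $gw\in\MM(\fo)$, then $g$ is bounded over $\fo$.
\end{lem}

\begin{proof}
Multiplying $g$ on both sides by elements of $G(\fo)$, and changing $w$ accordingly, we may assume that $g=\mathrm{diag}(g_1,\dots,g_n)$. Let $-a_i$ be the valuation of $g_i$, and put $a=\max a_i$ and $b=\sum a_i$. We must show that $b\le0$ and $a+b\le0$. This is clear if $a\le0$, so assume $a>0$.

Some maximal minor of $w$ is a unit. Hence there is an injection $\iota:\{1,\dots,n\}\to\{1,\dots,n+1\}$ such that all the entries $w_{i,\iota(i)}$ are units. The corresponding entries of $gw$ lie in $\fo$, so
\[
qa_i+c_{\iota(i)}\le0\qquad(1\le i\le n).
\]
Here $c=(a_1,\dots,a_n,-b)$ in the inert case, and $c=(-a_1,\dots,-a_n,b)$ in the split case.

In the split case, take $i$ with $a_i=a$. The inequality $qa\le a_{\iota(i)}$ is impossible, so $\iota(i)=n+1$ and $qa+b\le0$.

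In the inert case, let $I$ be the set of $i$ with $a_i>0$ and $\iota(i)\le n$, and put $s=\sum_{i\in I}a_i$. For $i\in I$ we have $a_{\iota(i)}\le-qa_i<0$. At most one index $i_0\notin I$ has $a_{i_0}>0$. If there were one, we would have
\[
qa_{i_0}\le b\le a_{i_0}+s-qs\le a_{i_0},
\]
which is absurd. So $I$ contains every index with $a_i>0$, and $b\le s-qs\le-a$.
\end{proof}

\begin{cor}\label{cor:ss}
Every point of rank $n$ in $\MM'(k)$ lies outside the zero set of some semi-invariant of positive weight.
\end{cor}

\begin{proof}
Since $k[\MM]^r\subset k[\MM']$, it is enough to prove this for a point $w\in\MM(k)$ of rank $n$. As in \cite{Ki}, consider the orbit of $(w,1)$ in $\MM\oplus\det^{-1}$. Suppose that its closure meets $\MM\oplus0$. By (G3) there is $g=\gamma(z)\in G(k((z)))$ with $gw\in\MM(k[[z]])$ and $\det g\notin k[[z]]$, contrary to Lemma \ref{lem:key}.

By (G2) there is therefore an invariant $\sum_l\phi_lu^l$, with $u$ the coordinate on $\det^{-1}$, which vanishes for $u=0$ but not at $(w,1)$. Each $\phi_l$ is a semi-invariant of weight $l$, and $\phi_l(w)\ne0$ for some $l>0$.
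\end{proof}

\subsection{An affine model of the frame bundle}

Fix $l>0$ such that $\cN^l$ is globally generated (Proposition \ref{prop:semiample}) and $\cQ^l$ defines the map to the minimal compactification. Let $R_0\subset R$ be the subalgebra generated by the coefficients of
\[
A,\qquad B,\qquad H^0(\Sb,\Sym^l\Omega),\qquad H^0(\Sb,\cQ^l).
\]
It is finitely generated and $G$-stable. Put $Z=\Spec R_0$. Let $Z^u\subset Z$ be the common zero set of the semi-invariants of positive weight in $R_0$, and $Z^\circ$ its complement. The natural dominant morphism $\pi:\cT\to Z$ has its image in $Z^\circ$.

Let $\fo\subset K$ be as above, and $x\in\cT(K)$. As $\Sb$ is proper, we can write
\begin{equation}\label{eq:x}
x=gx_0,\qquad x_0\in\cT(\fo),\quad g\in G(K).
\end{equation}

\begin{lem}\label{lem:bounded}
The element $g$ is bounded over $\fo$ if and only if all the global sections of $\Sym^l\Omega$ and $\cQ^l$ take $\fo$-integral values at $x$.
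\end{lem}

\begin{proof}
The values at $x_0$ are integral, so boundedness implies integrality at $x$. Conversely, some section of $\cQ^l$ is a unit at $x_0$, so integrality at $x$ gives $\det g\in\fo$. Put $g_1=\det(g)g$, and view the values of a section $\phi$ of $\Sym^l\Omega$ as forms of degree $l$ on row vectors. Then $\phi(x)(v)=\phi(x_0)(vg_1)$. For $0\ne v\in\fo^n$, write $vg_1=cv_0$ with $v_0$ primitive. Since $\cN^l$ is globally generated, some $\phi(x_0)(v_0)$ is a unit. Hence $c^l\in\fo$, and $g_1$ is integral.
\end{proof}

\begin{prop}\label{prop:proper}
The morphism $\pi:\cT\to Z^\circ$ is proper and generically finite. In particular, $\dim Z=n(n+1)$.
\end{prop}

\begin{proof}
We check the valuative criterion. Let $x\in\cT(K)$ be such that $\pi(x)\in Z^\circ(\fo)$, and write it as in \eqref{eq:x}. By Lemma \ref{lem:bounded}, $g$ is bounded. Some semi-invariant of positive weight is a unit at $x$. It is integral at $x_0$, so $\det g^{-1}\in\fo$. Thus $\det g$ is a unit, $g\in G(\fo)$, and $x\in\cT(\fo)$.

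The sections of $\cQ^l$ separate a point of $S$ from all other points of $\Sb$. So the fiber of $\pi$ through a point above $S$ lies in a single fiber of $\cT\to\Sb$. It is proper and affine, hence finite.
\end{proof}

\subsection{The degeneration}

Let $\fa\subset R_0$ be the ideal generated by the coefficients of $A$. Let $Z(\fa)$ be its zero set, with the reduced structure.

\begin{prop}\label{prop:A0}
The scheme $Z(\fa)$ is not empty. The form $B$ maps it into $\mathfrak{B}^{(r)}$, and the morphism $B:Z(\fa)\to\mathfrak{B}^{(r)}$ is finite.
\end{prop}

\begin{proof}
Take $x\in\cT(k)$. In the split case let $\gamma(z)$ be the scalar matrix $z$. In the inert case, move $x$ by $G(k)$ so that $A(x)$ is a multiple of the first basis vector, and let $\gamma(z)=\mathrm{diag}(z,1,\dots,1)$. In both cases $A(\gamma(z)x)=z^{q-1}A(x)$. The other generating forms of $R_0$ take values in polynomial representations of $G$. So $\pi(\gamma(z)x)$ has a limit as $z\to0$, and the limit lies in $Z(\fa)$.

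Let $\mathfrak{p}\supset\fa$ be a prime of $R_0$. Let $K=k(\cT)$, and let $x\in\cT(K)$ be the generic point. Choose a valuation ring $\fo_1$ of $K$ dominating $(R_0)_{\mathfrak{p}}$, with maximal ideal $\mathfrak{m}_1$. Let $\overline{\fo}$ be any valuation ring of $\fo_1/\mathfrak{m}_1$ that contains $k$ and the residues of the coefficients of $B$. Its pre-image $\fo$ is a valuation ring of $K$ with $\mathfrak{m}_1\subset\fo\subset\fo_1$. Write $x=gx_0$ with $x_0\in\cT(\fo)$, and choose $\alpha$ such that $x_0$ lies above $S_\alpha$.

Since $R_0\subset\fo_1$, Lemma \ref{lem:bounded} shows that $g$ is bounded over $\fo_1$. Hence $y_\alpha(x)$ is $\fo_1$-integral. As $A(x)\equiv0$ modulo $\mathfrak{m}_1$, formula \eqref{eq:B} gives
\[
B(x)\equiv B_\alpha(x)^r\pmod{\mathfrak{m}_1}.
\]
This proves that $B$ takes values in $\mathfrak{B}^{(r)}$ modulo $\mathfrak{p}$.

By the choice of $\overline{\fo}$, the congruence also shows that $B_\alpha(x)$ is $\fo$-integral. So is $A(x)$. Apply Lemma \ref{lem:key} to $w=(A,B_\alpha)(x_0)$, for which $gw=(A,B_\alpha)(x)$. We find that $g$ is bounded over $\fo$. By Lemma \ref{lem:bounded}, all the generators of $R_0$ now lie in $\fo$, so $R_0/\mathfrak{p}\subset\overline{\fo}$. Since $\overline{\fo}$ was arbitrary, $R_0/\mathfrak{p}$ is integral over the algebra generated by the coefficients of $B$.
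\end{proof}

Consider the Rees algebra and the normal cone
\[
\mathcal{R}=R_0[t,\fa t^{-1}]\subset R_0[t,t^{-1}],\qquad Y=\Spec(\mathcal{R}/t\mathcal{R})=\Spec\bigoplus_{i\ge0}\fa^i/\fa^{i+1}.
\]
The group $G$ acts on them, fixing $t$.

\begin{cor}\label{cor:cone}
The pair $(A/t,B)$ defines a finite, surjective and equivariant morphism $\psi:Y_\red\to\MM'$.
\end{cor}

\begin{proof}
The algebra $\mathcal{R}/t\mathcal{R}$ is generated over $R_0/\fa$ by the coefficients of $A/t$, so $\psi$ is finite by Proposition \ref{prop:A0}. Since $\fa\ne R_0$, the element $t$ is not a unit of the domain $\mathcal{R}$. Hence $\dim Y=\dim Z=\dim\MM'$, and $\psi$ is surjective.
\end{proof}

\begin{prop}\label{prop:codim}
The set $Z^u$ has codimension at least $2$ in $Z$.
\end{prop}

\begin{proof}
Let $Z_1$ be an irreducible component of $Z^u$. It is $G$-stable. Since $R_0^G=k$, it meets the non-empty $G$-stable set $Z(\fa)$, by (G2). Let $\mathcal{R}_1$ be the image of $\mathcal{R}$ in $k[Z_1][t,t^{-1}]$. This is the Rees algebra of a proper ideal of $k[Z_1]$. So $Y_1=\Spec(\mathcal{R}_1/t\mathcal{R}_1)$ is a closed subscheme of $Y$, of the same dimension as $Z_1$.

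Let $\phi$ be a semi-invariant of positive weight on $\MM'$. By (G2), a power of $\phi\circ\psi$ lifts to a semi-invariant $\sum\phi_it^i\in\mathcal{R}$ of positive weight. Each $\phi_i\in R_0$ is then a semi-invariant of positive weight, and vanishes on $Z_1$. The lift is therefore zero in $\mathcal{R}_1$, so $\phi$ vanishes on $\psi(Y_1)$.

By Corollary \ref{cor:ss}, $\psi(Y_1)$ consists of matrices of rank less than $n$. These have codimension $2$ in the space of $n\times(n+1)$ matrices. As $\psi$ is finite, $\dim Z_1\le n(n+1)-2$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:fg}
The ring $R$ is a finite $R_0$-module, and the $k$-algebra $M$ is finitely generated. For every finite dimensional representation $\rho$ of $G$, the $M$-module $\bigoplus_\lambda H^0(\Sb,\cE_\rho\otimes\cE_\lambda)$ is finite.
\end{thm}

\begin{proof}
By Proposition \ref{prop:proper}, $k(\cT)$ is a finite extension of $k(Z)$. The integral closure $\widetilde R$ of $R_0$ in $k(\cT)$ is therefore a normal domain, finite over $R_0$. Let $\phi\in R$. Since $\pi_*\cO_\cT$ is coherent on $Z^\circ$, the function $\phi$ is integral over each local ring of $Z^\circ$. So it is regular on the pre-image of $Z^\circ$ in $\Spec\widetilde R$. By Proposition \ref{prop:codim}, the complement of this pre-image has codimension at least $2$. Hence $\phi\in\widetilde R$.

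Thus $R_0\subset R\subset\widetilde R$, and $R$ is finite over $R_0$. The remaining assertions follow from (G1), applied to $R^\natural$ and $(R\otimes\rho)^\natural$.
\end{proof}

When $E^+\ne\mathbb{Q}$ one can also allow non-trivial weights at the definite places. Let $L$ be the Levi factor of the stabilizer of the Hodge filtration. It is the product of $\mathbb{G}_m$, whose characters give trivial line bundles, and of one general linear group for each non-zero $\omega_\tau$.

\begin{cor}\label{cor:full}
The ring of modular forms on $\Sb$ whose weights run over all the dominant weights of $L$ is finitely generated.
\end{cor}

\begin{proof}
Let $\cT^+\to\cT$ be the bundle of frames of all the $\omega_\tau$, $\tau\ne\Sigma$. By (G1) it is enough to show that $H^0(\cT^+,\cO)$ is finitely generated.

By \eqref{eq:conj}, each $H_\tau$ either is a Frobenius twist of $\cH$ or $\cH^\vee$, or is isomorphic to one of its own Frobenius twists. Bundles of the second kind occur only when $\partial$ is empty. By Lang's theorem they become trivial on a connected finite \'etale cover of $\Sb$, and the proof of Theorem \ref{thm:fg} applies to that cover without change.

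The pull-back of $\cH^{(r)}$ to $\cT$ is trivial. To see this, let $X=\st\otimes\det$, and compose the identity of Proposition \ref{prop:kill} with any linear retraction $\Sym^rX\to X^{(r)}$. This shows that the Frobenius twist of \eqref{eq:hodge} splits over $\cT$.

There is therefore a finite surjective morphism $\cT'\to\cT$, from a variety with a finitely generated ring of functions, over which $\cT^+$ is trivial. The ring of functions on $\cT'\times_\cT\cT^+$ is finitely generated. It is integral over $H^0(\cT^+,\cO)$, because $\cT^+$ is normal. The Artin--Tate lemma concludes the proof.
\end{proof}

\section{The dimension formula}\label{sec:dim}

\subsection{Hilbert functions}

\subsubsection{Conventions}
The rings and modules below are finitely generated and graded by $\mathbb{Z}^n$, with finite dimensional pieces. For such a module $X$ and $\lambda\in\mathbb{Q}^n$, the function $N\mapsto\dim X_{N\lambda}$ agrees with a polynomial on the large multiples of a suitable integer. All asymptotic statements refer to these polynomials. The \emph{cone} of a graded domain is the real cone spanned by its \emph{weights}, that is, by the degrees of its non-zero homogeneous elements.

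\begin{lem}\label{lem:module}
Let $\Lambda$ be a graded domain whose cone has non-empty interior, and $X$ a finite graded $\Lambda$-module. There is an integer $e\ge0$ such that
\[
\dim X_{N\lambda}=(e+o(1))\dim\Lambda_{N\lambda}
\]
for every $\lambda$ interior to the cone. There is also a constant $e'$ such that $\dim X_{N\lambda}\le e'\dim\Lambda_{N(\lambda+\lambda')}$ for arbitrary $\lambda$, interior $\lambda'$ and large $N$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by the weights of $\Lambda$. If $\lambda$ is interior and $\nu\in\Gamma$, then $N_0\lambda\pm\nu$ are weights for all sufficiently divisible $N_0$. Multiplication gives injections
\[
\Lambda_{(N-N_0)\lambda}\to\Lambda_{N\lambda+\nu}\to\Lambda_{(N+N_0)\lambda},
\]
so $\dim\Lambda_{N\lambda+\nu}\sim\dim\Lambda_{N\lambda}$. It follows that $\dim(\Lambda/\phi\Lambda)_{N\lambda+\nu}=o(\dim\Lambda_{N\lambda})$ for every homogeneous $\phi\ne0$. If $\nu\notin\Gamma$, then $\Lambda_{N\lambda+\nu}=0$.

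Now filter $X$ by graded submodules whose successive quotients are shifts $(\Lambda/\mathfrak{p})(\nu)$, with $\mathfrak{p}$ prime. For $e$ take the number of quotients with $\mathfrak{p}=0$ and $\nu\in\Gamma$. For $e'$ take the number of all the quotients, and use that $N\lambda'-\nu$ is a weight when $\nu\in\Gamma$.
\end{proof}

\subsubsection{The flag bundle}
The bundle of full flags of $\cP$ has dimension $d=n(n+1)/2$. If $\cP_i$ is the universal quotient of $\cP$ of rank $i$, then $M_\lambda$ is the space of sections of
\[
\cL_\lambda=\cQ^{\lambda_n}\otimes\bigotimes_{i<n}\det(\cP_i)^{\lambda_i-\lambda_{i+1}} .
\]
By Lemma \ref{lem:zip}(ii), the Chern numbers of $\cP$ are $c_1(\cQ)^n$ times those of the tautological quotient bundle on $\mathbb{P}^n$. The flag bundle of the latter is the flag variety of $SL_{n+1}$. So for $\lambda_1\ge\dots\ge\lambda_n\ge0$,
\begin{equation}\label{eq:top}
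c_1(\cL_\lambda)^d\,N^d/d!=c_1(\cQ)^n\dim W_{N\lambda}+O(N^{d-1}).
\end{equation}
Call $\lambda$ \emph{deep} if $\lambda_1>\dots>\lambda_n>\sum_i(\lambda_i-\lambda_n)$. By Lemma \ref{lem:slope} each $\det(\cP_i)\otimes\cQ^i$ is nef, so $\cL_\lambda$ is nef for deep $\lambda$. The asymptotic Riemann--Roch theorem for nef line bundles gives
\begin{equation}\label{eq:deep}
\dim M_{N\lambda}\sim c_1(\cQ)^n\dim W_{N\lambda}\qquad(\lambda\text{ deep}).
\end{equation}

Let $\mathcal{C}$ be the cone of $M$, and put $v(\lambda)=\lim\dim M_{N\lambda}/N^d$. Up to the factor $d!$ this is the volume of $\cL_\lambda$, so it extends continuously to $\mathbb{R}^n$ \cite{L-M}. It vanishes outside $\mathcal{C}$, hence also on the boundary of $\mathcal{C}$. It is positive at deep weights, by \eqref{eq:deep}. It is then positive on the whole interior of $\mathcal{C}$, since an interior point is the sum of a point of $\mathcal{C}$ and a small multiple of a deep weight.

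\subsubsection{Comparison of algebras}
A finitely generated domain $R_1$ with a rational $G$-action will be called \emph{comparable to} $R$ if $R_1^G=k$, the cone of $R_1^\natural$ is $\mathcal{C}$, and there is a constant $\kappa>0$ such that
\[
\dim(R_1^\natural)_{N\lambda}\sim\kappa\,v(\lambda)N^d
\]
for all $\lambda$ interior to $\mathcal{C}$. Taking invariants is not exact in characteristic $p$, so Hilbert functions can change in a degeneration. The next proposition shows that their leading terms change only by a constant.

\begin{prop}\label{prop:compare}
Let $R_1$ and $R_2$ be finitely generated domains with rational $G$-actions. Suppose that $R_1$ has an exhaustive and separated $G$-stable filtration with a finitely generated Rees algebra. Suppose also that there is a finite, injective and equivariant homomorphism $R_2\to(\gr R_1)_\red$. Then $R_1$ is comparable to $R$ if and only if $R_2$ is.
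\end{prop}

\begin{proof}
Let $\mathcal{R}_1$ be the Rees algebra, and $R_3=(\gr R_1)_\red$. The algebra $X=\mathcal{R}_1^\natural/t\mathcal{R}_1^\natural$ is finitely generated. It is the graded ring of an exhaustive and separated filtration on $R_1^\natural$, so $\dim X_\lambda=\dim(R_1^\natural)_\lambda$.

Since $X\subset(\gr R_1)^\natural$, the map $X\to R_3^\natural$ has nilpotent kernel. By (G1) and (G2), there is a power $r_1$ of $p$ such that $\phi^{r_1}$ lifts to $X$ for every $\phi\in R_3^\natural$. If $r_2$ is a large power of $p$, the $r_2$-th power of the lift depends only on $\phi$. This defines an injective ring homomorphism $R_3^\natural\to X$, which multiplies degrees by $r_1r_2$. Its image contains all the $r_1r_2$-th powers, so it is finite. Compose it with the finite injection $R_2^\natural\to R_3^\natural$. We obtain a graded subalgebra $\Lambda\subset X$, over which $X$ is finite, with $\dim\Lambda_{r_1r_2\lambda}=\dim(R_2^\natural)_\lambda$.

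In degree $0$ we see that $R_1^G$ is finite dimensional if and only if $R_2^G$ is. A finite dimensional domain over $k$ equals $k$. The degrees occurring in $X$ are at bounded distance from the cone of $\Lambda$, and every multiple of a weight of $R_1^\natural$ is again a weight. So $R_1^\natural$ and $R_2^\natural$ have the same cone. Finally, Lemma \ref{lem:module} gives
\[
\dim(R_1^\natural)_{r_1r_2N\lambda}\sim e\dim(R_2^\natural)_{N\lambda}
\]
on the interior, with $e\ge1$ because $\Lambda\subset X$.
\end{proof}

\begin{prop}\label{prop:m}
There is a constant $\kappa\ge0$ such that $m(N\lambda)=\kappa\,v(\lambda)N^d+o(N^d)$ for every dominant $\lambda$.
\end{prop}

\begin{proof}
With the trivial filtration, Proposition \ref{prop:compare} applies to any finite equivariant inclusion of domains. So $R_0$ is comparable to $R$, by Theorem \ref{thm:fg}. Next, $k[\MM']$ is comparable to $R$ by Corollary \ref{cor:cone}, the $\fa$-adic filtration being separated by Krull's theorem. Hence so is $k[\MM]$.

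The action of $G$ on $\MM$ factors through $GL_n\times GL_{n+1}$. For this larger group, $k[\MM]$ has an increasing filtration, indexed by the non-negative integers, whose graded ring is
\[
\gr k[\MM]=\bigoplus_{\mu_1\ge\dots\ge\mu_n\ge0}\rho_{\mu^*}\otimes\widetilde\rho_{\mu^*}
\]
with the Borel--Weil multiplication \cite{D-E-P,Gr2}. Here $\widetilde\rho$ denotes a Borel--Weil module of $GL_{n+1}$, and $\mu^*$ is the highest weight of the dual representation, for the group in question. This ring is a finitely generated domain, so it too is comparable to $R$.

The group $G$ acts on the second factor through $U$, and on the first through the $q$-th power Frobenius. Raising to the $q$-th power embeds $\rho_{\mu^*}^{(q)}$ in $\rho_{q\mu^*}$. This gives an equivariant embedding of $\gr k[\MM]$ in the finitely generated domain
\[
J=\bigoplus_\mu\rho_{q\mu^*}\otimes\widetilde\rho_{\mu^*},
\]
on which $G$ acts with no twist. The image contains all the $q$-th powers, so the embedding is finite, and $J$ is comparable to $R$.

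Now consider the $J$-module
\[
J_\delta=\bigoplus_\mu\rho_{(q\mu+(q-1)\delta)^*}\otimes\widetilde\rho_{\mu^*},
\]
which is generated by its summand $\mu=0$. Good filtrations are preserved by restriction to Levi subgroups and by tensor products, and the dimension of the invariants of a module with a good filtration depends only on its character (\cite{Ja}, II.4.16, II.4.21, II.4.24). The invariants of $J_\delta\otimes\rho_\lambda$ can therefore be counted over $\mathbb{C}$, and we get $\dim(J_\delta^\natural)_\lambda=m(\lambda)$.

By (G1), $J_\delta^\natural$ is a finite $J^\natural$-module. For $\lambda$ interior to $\mathcal{C}$, the claim follows from the first part of Lemma \ref{lem:module}. For any other $\lambda$ we have $v(\lambda)=0$. The second part of the lemma, with $\lambda'\to0$, and the continuity of $v$ then give $m(N\lambda)=o(N^d)$.
\end{proof}

\subsection{The constant}

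It remains to evaluate $m$ along one ray. The character sum that appears is the one in the formulas of Chastkofsky and Jantzen for finite groups of Lie type; see \cite{Hu}, Chapter 10.

\begin{lem}\label{lem:const}
If $\lambda$ is deep, then
\[
m(N\lambda)\sim\frac{\gcd(n+1,q-\epsilon)}{\prod_{i=2}^{n+1}(q^i-\epsilon^i)}\,\dim W_{N\lambda}.
\]
\end{lem}

\begin{proof}
Put $\eta=N\lambda+\delta$ and $\nu=\mu+\delta$. For large $N$ we have $\eta_1\le2\eta_n$. By Brauer's formula, the multiplicity of $V_{N\lambda}$ in $V_{q\nu-\delta}\otimes W'_\mu$ is
\[
\sum_{u\in\mathfrak{S}_n}\sgn(u)\mult_{W'_\mu}(u\eta-q\nu),
\]
where $\mult$ denotes the multiplicity of a weight. The same sum over $\mathfrak{S}_{n+1}$ is the multiplicity of $W_{N\lambda}$ in $W_{q\nu-\delta}\otimes W'_\mu$.

We claim that the additional terms vanish. Write weights as $(n+1)$-tuples modulo constants, with $\eta_{n+1}=\nu_{n+1}=0$. Any two coordinates of a weight $y$ of $W'_\mu$ differ by less than $\nu_1$. If $y=u\eta-q\nu$, this gives $\eta_1<(q+1)\nu_1$. If moreover $u\notin\mathfrak{S}_n$, then $y_{n+1}-y_1\ge\eta_n-\eta_1+q\nu_1$, so $(q-1)\nu_1<\eta_1-\eta_n$. Together these give $(q+1)\eta_n<2\eta_1$, which contradicts $q\ge3$. The claim follows.

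Let $\chi$ be the character of $W_{N\lambda}$, and $\Delta_\nu(t)=\sum_u\sgn(u)t^{u\nu}$. By the claim and Weyl's formulas, $(n+1)!\,m(N\lambda)$ is the constant term of
\[
\epsilon^d\chi(t^{-1})\sum_\nu\Delta_{q\nu}(t)\Delta_\nu(t^{-\epsilon})=\epsilon^d\chi(t^{-1})\sum_{u\in\mathfrak{S}_{n+1}}\sgn(u)\sum_{\nu\in\mathbb{Z}^n}t^{(q-\epsilon u)\nu}.
\]
On the left, $\nu$ runs over the strictly dominant weights. On the right, the singular $\nu$ cancel. Let $T_u$ be the subgroup of the diagonal torus of $SL_{n+1}(\mathbb{C})$ annihilated by $(q-\epsilon u)\mathbb{Z}^n$. It is finite, of order $\det(q-\epsilon u)$. We obtain
\[
m(N\lambda)=\frac{\epsilon^d}{(n+1)!}\sum_u\frac{\sgn(u)}{\det(q-\epsilon u)}\sum_{t\in T_u}\chi(t).
\]
By Weyl's formula, $\chi(t)=O(N^{d'})$, where $d'$ is the number of positive roots that are trivial on $t$. So only central elements contribute to the leading term. Each $T_u$ contains $\gcd(n+1,q-\epsilon)$ of them, and $\chi(t)=\dim W_{N\lambda}$ for each, provided $n+1$ divides $N$.

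Finally, Molien's formula for the anti-invariants of $\mathfrak{S}_{n+1}$ reads
\[
\frac1{(n+1)!}\sum_u\frac{\sgn(u)}{\det(1-zu)}=\frac{z^d}{\prod_{i=2}^{n+1}(1-z^i)}.
\]
Substituting $z=\epsilon/q$, and noting that $\sum_{i=2}^{n+1}i=d+n$, gives the lemma.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:dim}
Let
\[
c=c_1(\cQ)^n\,\frac{\prod_{i=2}^{n+1}(q^i-\epsilon^i)}{\gcd(n+1,q-\epsilon)}.
\]
For every dominant weight $\lambda$, as $N\to\infty$ through sufficiently divisible integers,
\[
\dim H^0(\Sb,\cE_{N\lambda})=c\,m(N\lambda)+o(N^d).
\]
\end{thm}

\begin{proof}
Evaluate Proposition \ref{prop:m} at a deep weight. By \eqref{eq:deep} and Lemma \ref{lem:const}, we get $\kappa=1/c$.
\end{proof}

\begin{example*}
\emph{Picard modular surfaces at an inert prime.} Let $n=2$ and $\epsilon=-1$. The restriction of $W_\mu$ to $GL_2$ is the sum of the $V_\nu\otimes\det^{|\nu|-|\mu|}$, over $\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge0$. Let $x,y,z,w$ be the successive differences in this chain. By the Clebsch--Gordan rule, $m(N,0)$ is, to leading order, the number of solutions in non-negative integers of
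\begin{gather*}
(q-2)x+(q+1)y+(2q-1)z+(2q+2)w=N,\\
|qx+(q-1)y-z|\le N\le qx+(q+1)y+z .
\end{gather*}
These conditions define a pyramid over a quadrilateral, and the number of solutions is asymptotic to $\gcd(3,q+1)N^3/\bigl(6(2q-1)(q^2-1)(q^3+1)\bigr)$. Hence
\[
\dim H^0(\Sb,\Sym^N\cP)\sim\frac{c_1(\cQ)^2}{6(2q-1)}\,N^3 .
\]
By Proposition \ref{prop:char0} below, no non-zero form of this weight lifts to characteristic zero.
\end{example*}

\section{Comparison with characteristic zero}\label{sec:zero}

\subsection{Forms that do not lift}

On the complex fiber $\Sb_{\mathbb{C}}$ of $\overline{\mathcal{S}}$ the Hodge bundle is nef \cite{Kaw}, and hence so is $\cP$. Thus $\cL_\lambda$ is nef whenever $\lambda$ is dominant and $\lambda_n\ge0$. Put $W_\lambda=0$ if $\lambda_n<0$. Then
\begin{equation}\label{eq:char0}
\dim H^0(\Sb_{\mathbb{C}},\cE_{N\lambda})=c_1(\cQ)^n\dim W_{N\lambda}+o(N^d)
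\end{equation}
for every dominant $\lambda$. For $\lambda_n\ge0$ this follows from \eqref{eq:top}. For $\lambda_n<0$, multiplication by a scalar-valued form reduces it to the case $\lambda_n=0$, where the right side is $o(N^d)$.

\begin{cor}
For every dominant $\lambda$,
\[
\dim_kH^1(\overline{\mathcal{S}},\cE_{N\lambda})[p]=c\,m(N\lambda)-c_1(\cQ)^n\dim W_{N\lambda}+o(N^d).
\]
\end{cor}

\begin{proof}
The left side is the codimension, in $M_{N\lambda}$, of the reductions of forms defined over $W(k)$. Subtract \eqref{eq:char0} from Theorem \ref{thm:dim}.
\end{proof}

\subsection{Failure of finite generation}

\begin{prop}\label{prop:char0}
We have $H^0(\Sb_{\mathbb{C}},\Sym^N\cP)=0$ for all $N>0$. The ring $\bigoplus_\lambda H^0(\Sb_{\mathbb{C}},\cE_\lambda)$ is not finitely generated.
\end{prop}

\begin{proof}
The complex points of $\mathcal{S}$ form a quotient $\Gamma\backslash\mathfrak{X}$, where $\mathfrak{X}$ is the ball of negative lines $\ell\subset\mathbb{C}^{n,1}$ and $\Gamma\subset SU(n,1)$ is an arithmetic lattice. The fiber of $\cP^\vee$ at $\ell$ is $\mathbb{C}^{n,1}/\ell$. A section of $\Sym^N\cP$ is thus a $\Gamma$-invariant holomorphic function $\phi(\ell,v)$, which is a form of degree $N$ in $v\bmod\ell$.

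Let $v$ be an $E$-rational positive vector. The lines $\ell\perp v$ form a ball of dimension $n-1$, on which the stabilizer of $v$ in $\Gamma$ acts as an arithmetic lattice. Over the quotient, $v$ is a flat section of $H_{\overline\Sigma}$, so it extends to a section of the canonical extension. Hence $\phi(\cdot,v)$ is a holomorphic function on a compactification of the quotient, and is constant.

By continuity, $\phi(\ell,v)$ is independent of $\ell\perp v$ for every positive $v$. We obtain a continuous $\Gamma$-invariant function on the set $SU(n,1)/SU(n-1,1)$ of vectors of norm $1$. Since $n\ge2$, the group $SU(n-1,1)$ is not compact, and Moore's ergodicity theorem \cite{Mo} shows that this function is constant. It is multiplied by $\zeta^N$ under $v\mapsto\zeta v$, for $|\zeta|=1$. So it vanishes, and $\phi=0$.

By \eqref{eq:char0}, the cone of the complex ring contains every weight with $\lambda_1>\dots>\lambda_n>0$. If the ring were finitely generated, its cone would be closed and rational, and would contain $(1,0,\dots,0)$. As the ring is a domain, some $\Sym^N\cP$ with $N>0$ would then have a non-zero section.
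\end{proof}

\end{document}
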